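\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}

\begin{document}

\begin{center}
{\large\bf Failure of the large deviation principle\\[1mm]
for spin-flip systems at a fixed time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
A finite-range spin-flip system with strictly positive rates, started from independent spins, satisfies a large deviation principle at every fixed time. We settle the question of whether positivity can be dropped. It can in dimension one, and it cannot in any higher dimension. For each $d\ge2$ we construct a translation-invariant, finite-range, reversible system on $\{0,1\}^{\Z^d}$ whose magnetization, starting from fair coin tosses, satisfies no large deviation principle at any sufficiently large time. In equilibrium, the magnetizations at two such distant times have no joint large deviation principle, although each obeys Cram\'er's theorem. We also prove the principle in all dimensions under a condition that covers the contact process and all monotone kinetic constraints.

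\section{Introduction and definitions}

A spin-flip system is a Markov process in which every lattice site carries a zero or a one and changes its value at a rate determined by nearby sites. Examples include Glauber dynamics for magnets, the contact process for epidemics and kinetically constrained models of glasses \cite{Li,HT}. In the last two examples some flips are forbidden, so the rates vanish on some configurations.

Start such a system from independent spins and run it for a fixed time. The resulting field is very weakly dependent: information travels a distance $\ell$ with probability at most $e^{-{\rm const}\cdot\ell\ln\ell}$. This paper asks whether the spatial averages of that field must satisfy a large deviation principle (LDP).

Here is the setting. Put $\Omega=\{0,1\}^{\Z^d}$, let $\theta_x$ be the shifts, and let $|\cdot|$ be the maximum norm. Let $c:\Omega\to[0,\infty)$ depend only on the spins within distance $R\ge1$ of the origin. In the process $(\eta_t)_{t\ge0}$, the spin at $x$ flips at rate $c(\theta_x\eta)$. We realize the process with independent Poisson clocks of rate $\gamma\ge\max c$ at the sites. Each ring carries an independent uniform mark, which is used to decide whether the spin flips.

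Write $\nu_\rho$ for the Bernoulli product measure of density $\rho$. The magnetization of the box $\Lambda_n=\{0,\dots,n-1\}^d$ is described by
\[
S_n(t)=\sum_{x\in\Lambda_n}\eta_t(x),\qquad M_n(t)=n^{-d}S_n(t).
\]

\begin{definition}
Random vectors $F_n$ with values in a fixed compact subset of a Euclidean space satisfy an LDP if there is a lower semicontinuous function $I$ with values in $[0,\infty]$ such that, for all Borel sets $H$,
\[
-\inf_{{\rm int}H}I\le\liminf_{n\to\infty}\frac{\ln\PP(F_n\in H)}{n^d}
\le\limsup_{n\to\infty}\frac{\ln\PP(F_n\in H)}{n^d}\le-\inf_{{\rm cl}H}I .
\]
\end{definition}

By the theorems of Varadhan and Bryc \cite[Theorems 4.3.1 and 4.4.2]{DZ}, this holds if and only if
\begin{equation}\label{lap}
\lim_{n\to\infty}n^{-d}\ln\EE\, e^{n^dG(F_n)}
\end{equation}
exists for every bounded continuous $G$. By uniform approximation on the compact set, it suffices to test bounded Lipschitz functions.

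\begin{definition}
A value $a\in\{0,1\}$ is facilitating if $c(\eta)>0$ implies $c(\eta')>0$ whenever $\eta'$ is obtained from $\eta$ by setting some spins other than $\eta(0)$ equal to $a$.
\end{definition}

\begin{definition}
The system is kinetically constrained, with parameter $p\in(0,1)$, if
\begin{equation}\label{kcm}
c(\eta)=\chi(\eta)\bigl[p(1-\eta(0))+(1-p)\eta(0)\bigr]
\end{equation}
for a local function $\chi:\Omega\to\{0,1\}$ that does not depend on $\eta(0)$. A site $x$ is called free if $\chi(\theta_x\eta)=1$.
\end{definition}

A system of the form \eqref{kcm} is reversible with respect to $\nu_p$. For it we take $\gamma=1$ and split the rings into $1$-rings, of rate $p$, and $0$-rings, of rate $1-p$. An $a$-ring at a free site sets the spin to $a$. Rings at other sites do nothing.

Let us review what is known. Translation-invariant Gibbs fields satisfy the LDP (see \cite{FO}), but time evolution can destroy the Gibbs property \cite{E1}. Le Ny and Redig \cite{LR} showed that the LDP nevertheless survives under Glauber dynamics with strictly positive local rates. They proved that such dynamics preserves asymptotic decoupling in the sense of Pfister \cite{Pf}. Positive rates are also assumed in the space-time theory of Dai Pra \cite{DP} and in the study of trajectories of empirical measures in \cite{E2}.

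For measures with positive correlations, which arise from attractive dynamics, Lebowitz and Schonmann \cite{LS} proved that the free energy of the magnetization exists. The mixing criterion of Bryc and Dembo \cite{BD} requires the decay $e^{-\ell(\ln\ell)^{1+\delta}}$, so it just misses our setting even for $d=1$. We know of no earlier theorem or counterexample for general nonnegative rates. Here we show that the LDP holds for all such rates if and only if $d=1$.

Section 2 states the results, describes the counterexample and formulates its two main estimates. These are proved in Section 3. Section 4 discusses the results, and Section 5 contains the auxiliary lemmas.

\section{Notation, the main result}

We begin with two sufficient conditions.

\begin{theorem}\label{pos}
Suppose that $d=1$, or that $c$ has a facilitating value. Let $\eta_0$ have law $\nu_\rho$, $0<\rho<1$. Then, for every $t\ge0$ and every vector-valued local function $f$ on $\Omega\times\Omega$, the averages
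\[
F_n=n^{-d}\sum_{x\in\Lambda_n}f(\theta_x\eta_0,\theta_x\eta_t)
\]
satisfy an LDP.
\end{theorem}

A facilitating value exists for positive rates, for the contact process, and for every system \eqref{kcm} with monotone $\chi$, such as the East and Fredrickson--Andersen models. Our main result says that some assumption is necessary as soon as $d\ge2$.

\begin{theorem}\label{main}
Let $d\ge2$ and $p=1-10^{-5}$. There is a kinetically constrained system with parameter $p$ such that the following hold for every $t\ge22$.

{\rm 1)} If $\eta_0$ has law $\nu_{1/2}$, then
\begin{equation}\label{gap}
\liminf_{n\to\infty}\frac{\ln\EE\, e^{S_n(t)/20}}{n^d}\le\frac{18}{400},
\qquad
\limsup_{n\to\infty}\frac{\ln\EE\, e^{S_n(t)/20}}{n^d}\ge\frac{19}{400}.
\end{equation}
In particular, $M_n(t)$ satisfies no LDP.

{\rm 2)} If $\eta_0$ has the reversible law $\nu_p$, then the pair $(M_n(0),M_n(t))$ satisfies no LDP.
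\end{theorem}

The mechanism is as follows. A square of side $r^2$ can be filled with ones at a very small cost per site, but only after the dynamics has inspected a thin bent strip of length $r^3$ attached to it. The inspection costs $O(r^3\ln^2r)$, which is negligible compared with the area $r^4$. Strips cannot cross, so the filled squares cannot be packed densely. Finally, strips exist only for a very sparse set of values of $r$. Filling a box is therefore cheap for some box sizes and expensive for others.

Two ingredients come from elsewhere. Encoding finite automata and binary counters by matching tiles is classical; see \cite{GR}. Lattice trees with $N$ vertices and at least $N!e^{-O(N)}$ growth orders were first constructed by Bouch \cite{Bo}. We prove the version we need in Lemma \ref{tree}.

We now define $\chi$ for $d=2$.

\medskip\noindent{\bf Words.}
Write a word over $\Sigma=\{0,1\}^2$ as a pair $W=(\alpha,\beta)$ of binary words of equal length. We read $\alpha$ as an integer, with the least significant digit on the left. Let $\#\beta$ be the number of ones in $\beta$. Call $W$ {\it initial} if its length is at least $48$, $\alpha=0\ldots0$ and $\beta=1\ldots1$. Call it {\it final} if $\alpha=1\ldots1$.

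A non-final word has a {\it successor} $W'=(\alpha+1,\beta')$, of the same length, in exactly two cases:
\begin{itemize}
\item if $\#\beta$ is even, $\beta'$ is obtained by replacing the first, third, fifth, \dots\ ones of $\beta$ by zeros;
\item if $\#\beta=3$, then $\beta'=\beta$.
\end{itemize}
The {\it drift} $\sigma(W)$ is $0$ if $W$ is final. It is $-1$ if $\#\beta=3$, the last digit of $\alpha$ is zero, and $\alpha$ has a one strictly to the right of the second one of $\beta$. Otherwise it is $+1$.

Let $W_0,W_1,\dots$ be the successive words obtained from an initial word of length $w$. Each step halves $\#\beta$ until it becomes odd. Hence a final word is reached if and only if $w=3\cdot2^k$, where necessarily $k\ge4$. In that case the ones of $\beta$ are at places $2^k$, $2\cdot2^k$, $3\cdot2^k$ from step $k$ onwards. Put
\[
r=r_k=2^{2^k}.
\]
The final word is $W_{r^3-1}$, and $\sigma(W_y)=-1$ exactly when $r^2\le y<r^3/2$. Consequently,
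\begin{equation}\label{X}
X_k(y):=\sum_{j<y}\sigma(W_j)=
\begin{cases}
y,&0\le y\le r^2,\\
2r^2-r^3/2+|y-r^3/2|,&r^2\le y<r^3.
\end{cases}
\end{equation}

\medskip\noindent{\bf Labels.}
Let $\Gamma=\Sigma\times\Sigma\times\{-1,0,1\}$. If $W$ has a successor, its {\it record} is the word over $\Gamma$ whose first components spell $W$, whose second components spell $W'$, and whose third components all equal $\sigma(W)$. The record of a final word is defined in the same way, with $W$ in place of $W'$.

The set of records is a regular language. Indeed, to check a record from left to right it suffices to remember a carry digit, the parity of the number of ones seen in $\beta$, that number truncated at four, and a bounded number of yes-or-no answers. The set of records of initial words is regular as well.

Take the disjoint union of deterministic finite automata for these two languages. Denote its state set by $Q$ and its transition function by $\Delta$. Let $q_0$ be the starting state for all records, and $q_*$ the starting state for records of initial words. By adding fresh starting states, we may assume that no transition enters $q_0$ or $q_*$.

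A {\it tile} is a triple $(q,g,e)\in Q\times\Gamma\times\{0,1\}$. We call $q$ its state; the value $e=1$ will indicate the right end of a row. A {\it label} is a tile or one of the two {\it arrows} $u=(0,1)$, $v=(1,1)$. Fix an integer $b$ and a map from $\{0,1\}^b$ onto the set of labels.

\medskip\noindent{\bf Cells.}
Let $K$ be a large even integer, to be chosen last. A configuration $\eta$ has a {\it cell} with centre $x\in\Z^2$ if
\[
\eta(y)=1\ \text{ for }|y-x|=K,\qquad \eta(y)=0\ \text{ for }|y-x|=K-1.
\]
These sites form the {\it frame} of the cell, and the sites with $|y-x|\le K-2$ form its {\it interior}. We refer to a cell by its {\it position} $z=x/(2K)\in\R^2$. By Lemma \ref{cells}, positions of distinct cells are at distance at least $1$.

Split the interior, in the same way for every cell, into four parts: $b$ sites that encode a label, a set $A$ of $K^2/2$ sites, one site called the {\it flag}, and the remaining set $B$. We say that $A$ is {\it full} if all its spins are $1$. The cell is in
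\begin{itemize}
\item phase $0$ if the flag is $0$ and $A$ is not full;
\item phase $1$ if the flag is $0$ and $A$ is full;
\item phase $2$ if the flag is $1$ and $A$ is full.
\end{itemize}
In the remaining case it has no phase.

Each cell has at most two {\it targets}. A cell $z$ with arrow $u$ has the single target $z-u$, and a cell with arrow $v$ has the single target $z-v$. Such a cell is {\it correct} if its target is a cell carrying an arrow or a tile with state $q_*$.

Now let $z$ carry a tile $(q,g,e)$ with $g=(a,a',\sigma)$. It has the target $z+(1,0)$ if $e=0$, and the target $z+(\sigma,1)$ if $\sigma\ne0$. It is {\it correct} if all its targets are cells with tiles and the following hold:
\begin{itemize}
\item if $e=0$, the tile at $z+(1,0)$ has state $\Delta(q,g)$;
\item if $e=1$, the state $\Delta(q,g)$ is accepting;
\item if $\sigma\ne0$, the tile $(\tilde q,\tilde g,\tilde e)$ at $z+(\sigma,1)$ has $\tilde e=e$, the first component of $\tilde g$ is $a'$, and $\tilde q=q_0$ whenever $q\in\{q_0,q_*\}$.
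\end{itemize}

A {\it strip of level $k\ge4$ with root $z$} is a family of cells at the positions
\[
z+(X_k(y)+i,\,y),\qquad 0\le i<3\cdot2^k,\quad 0\le y<r_k^3,
\]
with the following tiles. In row $y$, the letters $g$ spell the record of $W_y$. The state $q$ is that of the automaton just before it reads $g$, starting from $q_*$ if $y=0$ and from $q_0$ otherwise. Only the rightmost tile has $e=1$. All cells of a strip are correct, and their targets belong to the strip.

\medskip\noindent{\bf The constraint.}
A site is free only if it lies in the interior of a cell $z$, and then exactly in the following cases.
\begin{itemize}
\item[(C1)] The site is in $A$, the flag is $0$, and either another site of $A$ has spin $0$ or all targets of $z$ are cells in phase $0$.
\item[(C2)] The site is the flag, $A$ is full, $z$ is correct, and all targets of $z$ are in phase $2$.
\item[(C3)] The site is in $B$, and $z$ carries an arrow and is in phase $2$.
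\end{itemize}
These conditions are translation invariant, have range at most $R=4K$, and do not involve the spin of the site itself. They define $\chi$. By Lemma \ref{cells}, the cells and their labels do not change in time.

Let $\mathcal N_n$ be the set of product measures on $\{0,1\}^{\Z^2}$ whose one-site densities lie in $[1/2,p]$ and equal $1/2$ on $\Lambda_n$. Theorem \ref{main} follows from two estimates.

\begin{lemma}\label{upper}
Let $K$ be sufficiently large. Then for every $t>0$, with $n=2Kr_k^{5/2}$,
\[
\limsup_{k\to\infty}\ \sup_{\nu\in\mathcal N_n}n^{-2}\ln\EE_\nu e^{S_n(t)/20}\le\frac{18}{400}.
\]
\end{lemma}

\begin{lemma}\label{lower}
Let $K$ be sufficiently large. Then for every $t\ge22$, with $n=Kr_k^2/2$,
\[
\liminf_{k\to\infty}\ \inf_{\nu\in\mathcal N_n}n^{-2}\ln\EE_\nu e^{S_n(t)/20}\ge\frac{19}{400}.
\]
\end{lemma}

\section{Proof of Theorems \ref{pos}, \ref{main} and Lemmas \ref{upper}, \ref{lower}}

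\begin{proof}[Proof of Theorem \ref{main}]
Let $d=2$, and fix $K$ for which both lemmas hold. Since $\nu_{1/2}\in\mathcal N_n$ for all $n$, they give \eqref{gap}. Thus the limit \eqref{lap} does not exist for $F_n=M_n(t)$ and $G(x)=x/20$ on $[0,1]$. This proves 1).

For 2), put $\mu=\ln(p/(1-p))$. Let $\nu^{(n)}\in\mathcal N_n$ have density $p$ outside $\Lambda_n$. Tilting the initial spins in $\Lambda_n$ gives
\[
\EE_{\nu_p}e^{S_n(t)/20-\mu S_n(0)}=\bigl(2(1-p)\bigr)^{n^2}\,\EE_{\nu^{(n)}}e^{S_n(t)/20}.
\]
By the two lemmas, \eqref{lap} fails to exist for the pair $(M_n(0),M_n(t))$ and $G(x,y)=y/20-\mu x$ on $[0,1]^2$.

For $d>2$, run the planar system independently in every plane $\Z^2\times\{x\}$, $x\in\Z^{d-2}$. This is again a system of the form \eqref{kcm}. Each exponential moment above is raised to the power $n^{d-2}$, so its normalized logarithm is unchanged.
\end{proof}

\begin{proof}[Proof of Lemma \ref{upper}]
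Call a cell {\it raised} if it is in phase $0$ at some time and in phase $2$ at a later time, both in $[0,t]$. By Lemma \ref{raised}, the targets lead from every raised arrow cell to the root of a strip. The level of that strip will be called the level of the arrow cell.

Put $m=r_k^{5/2}$, so that $n=2Km$. Call a cell {\it inner} if its interior is contained in $\Lambda_n$. Inner cells have positions in $[0,m)^2$, at most one in each half-open unit square. Let $Y$ be the number of inner cells whose set $A$ is full at time $0$. Let $Z$ be the number of raised inner arrow cells.

A spin in $B$ can change only if its cell carries an arrow and visits phase $2$. A cell without a phase never changes. Hence an inner cell whose set $B$ changes during $[0,t]$ is counted by $Y$ or by $Z$. The interiors of the non-inner cells cover at most $8Kn$ sites of $\Lambda_n$. Allowing arbitrary changes of the flags and the sets $A$, we obtain
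\begin{equation}\label{count}
M_n(t)\le M_n(0)+\frac{8K}{n}+\frac18+\frac1{4K^2}+\frac{Y+Z}{m^2}.
\end{equation}
We bound the three random terms.

First, Hoeffding's inequality gives $\PP_\nu(M_n(0)>5/8)\le e^{-n^2/32}$.

Second, there are at most $(4K^2+1)^{m^2}$ possible sets of centres of inner cells, and the sets $A$ of distinct cells are disjoint. Therefore
\[
\PP_\nu(Y>m^2/16)\le(4K^2+1)^{m^2}\,2^{-K^2m^2/32}
=\exp\Bigl\{n^2\Bigl(\frac{\ln(4K^2+1)}{4K^2}-\frac{\ln2}{128}\Bigr)\Bigr\}.
\]
Since $(\ln2)/128>1/200$, this is at most $e^{-n^2/200}$ for large $K$.

Third, for $4\le j\le k$ the integer $r_j^{5/2}$ divides $m$. Partition $[0,m)^2$ into rectangles of width $1$ and height $r_j^{5/2}$, and apply Lemma \ref{sparse}. The levels $j\le k$ together contribute at most
\[
m^2\sum_{j\ge4}3r_j^{-1/2}\le3\cdot2^{-7}m^2<m^2/32
\]
to $Z$.

Suppose that an inner raised arrow cell has level greater than $k$. Follow the targets to its root, and then up the left edge of the strip. This path contains at least $\ell=r_{k+1}^3=r_k^6$ cells. By Lemma \ref{raised}, the clocks at their flags ring at strictly decreasing times. Lemma \ref{chain} bounds the probability of such a path by $n^2(\kappa t)^\ell/\ell!$, where $\kappa$ depends only on $K$. As $n^2=4K^2r_k^5$, this is at most $e^{-n^2}$ for large $k$.

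Outside these three exceptional events, the right side of \eqref{count} is at most
\[
\frac{27}{32}+\frac{8K}n+\frac1{4K^2}<\frac9{10}
\]
for large $k$. Consequently, uniformly in $\nu\in\mathcal N_n$,
\[
\EE_\nu e^{S_n(t)/20}\le e^{9n^2/200}+3e^{n^2/20-n^2/200}=4e^{18n^2/400}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
We prescribe a family of cells, bring it to phase $2$ by time $22$, and then use reversibility to reach time $t$. Write $r=r_k$.

{\it The cells.} Take a strip of level $k$ with root $z$. Add arrow cells at
\[
z+u+iv+ju=z+(i,\,1+i+j),\qquad 0\le i,j<r^2/2.
\]
By \eqref{X}, they lie strictly to the left of the strip. Choose the arrows so that the target of each cell is its parent in the tree of Lemma \ref{tree}, and the target of the cell with $i=j=0$ is $z$. Let $V$ be the whole family and $N$ its cardinality. All cells of $V$ are correct, all their targets are in $V$, and
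\[
N=r^4/4+N_0=(1+o(1))\,n^2/K^2,\qquad N_0:=3\cdot2^kr^3 .
\]
The prescribed frames are compatible, because adjacent frames share only sites with spin $1$.

The arrow cells include all $z+(x,y)$ with integers $0\le x<r^2/4$ and $r^2/4\le y<r^2/2$. Choose $z$ so that these $n^2/(4K^2)$ cells have centres $(K,K)+2K(i,j)$, $0\le i,j<r^2/4$. Their interiors then lie in $\Lambda_n$.

Let $\omega$ be the probability that a uniformly random ordering of $V$ places every cell before its targets. It is sufficient that the $N_0$ cells of the strip come last, row by row and from left to right, and that each arrow cell precede its parent in the tree. Lemma \ref{tree} gives
\begin{equation}\label{omega}
\omega\ge N^{-N_0}2^{-8N}\ge2^{-9N}
\end{equation}
for large $k$, because $N_0\ln N=O(r^3\ln^2r)=o(N)$.

{\it The history.} Let $U$ consist of the sets $A$ and the flags of all cells of $V$, together with the sets $B$ of its arrow cells. It has at most $4K^2N$ sites. In each set $A$ choose one site and call it the {\it key}. Consider the following independent events.
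\begin{itemize}
\item[(a)] At time $0$, the frames and labels of $V$ are as prescribed, and all its keys and flags are $0$. The probability is at least $(1-p)^{(16K+b)N}$.
\item[(b)] There is no $0$-ring in $U$ during $[0,22]$. The probability is at least $e^{-22(1-p)\cdot4K^2N}$.
\item[(c)] Every non-key site of the sets $A$ has a $1$-ring in $[0,10]$, and every site of the sets $B$ in $U$ has a $1$-ring in $(12,22]$. The probability is at least $(1-e^{-10p})^{4K^2N}$.
\item[(d)] Every key and every flag has exactly one $1$-ring in $[0,22]$. The keys ring in $(10,11]$, each cell before its targets. The flags ring in $(11,12]$, each cell after its targets. The probability is $(pe^{-22p})^{2N}\omega^2$.
\end{itemize}

Suppose that all four events occur. Until time $10$ the keys are $0$, so by (C1) the other sites of the sets $A$ become $1$. When the key of a cell rings, its targets are still in phase $0$, so the cell enters phase $1$. When its flag rings, its targets are already in phase $2$, so by (C2) it enters phase $2$. Finally, (C3) lets the sets $B$ of the arrow cells fill. Thus $\eta_{22}\equiv1$ on $U$.

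{\it From time $22$ to time $t$.} Given the frames and labels of $V$, the spins in $U$ form a finite Markov chain by themselves. Its transition function $P_s$ is reversible with respect to the Bernoulli measure $\pi$ of density $p$ on $\{0,1\}^U$. For every state $\xi$, the Cauchy--Schwarz inequality gives
\[
\frac{P_s(\xi,\xi)}{\pi(\xi)}=\sum_\zeta\frac{P_{s/2}(\xi,\zeta)^2}{\pi(\zeta)}\ge1 .
\]
So, given (a)--(d), we have $\eta_t\equiv1$ on $U$ with probability at least $p^{4K^2N}$.

Combining these bounds with \eqref{omega}, we get for large $k$
\[
\ln\PP_\nu(\eta_t\equiv1\text{ on }U)\ge-N(4K^2\delta+CK).
\]
Here $C$ does not depend on $K,k,t,\nu$, and
\[
\delta=22(1-p)-\ln(1-e^{-10p})-\ln p<3\cdot10^{-4}.
\]
On this event $S_n(t)\ge n^2\bigl((2K-3)^2-b\bigr)/(4K^2)$. The lower limit in the lemma is therefore at least
\[
\frac1{20}\cdot\frac{(2K-3)^2-b}{4K^2}-4\delta-\frac CK .
\]
As $K\to\infty$, this tends to $1/20-4\delta>0.0488>19/400$.
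\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Constants denoted by $C$ do not depend on $n$ or $\ell$.

{\it The case $d=1$.} Let $E_\ell(x)$ be the event in Lemma \ref{chain}. Put $\zeta(x)=0$ on $E_\ell(x)$ and $\zeta(x)=\eta_t(x)$ otherwise. Define $F_n^\ell$ like $F_n$, with $\zeta$ in place of $\eta_t$. Its summands form a bounded, stationary, finitely dependent sequence. Averages of such a sequence satisfy an LDP; this is a special case of \cite{BD}.

Let $Z_n$ be the number of $x\in\Lambda_n$ for which $E_\ell(x)$ occurs. Then $|F_n-F_n^\ell|\le C(1+Z_n)/n$. Put $h=2R\ell+1$. The events $E_\ell(x)$ are independent within each residue class modulo $h$. If $Z_n\ge\varepsilon n$, then at least $\varepsilon n/h$ of them occur in one class. A union bound over subsets of that class gives, for large $\ell$,
\begin{equation}\label{one}
\limsup_{n\to\infty}\frac1n\ln\PP(Z_n\ge\varepsilon n)
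\le\frac1{2R\ell+1}\Bigl(\ln2+\varepsilon\ln\frac{(\kappa t)^\ell}{\ell!}\Bigr).
\end{equation}
By Stirling's formula, the right side tends to $-\infty$ as $\ell\to\infty$, for every $\varepsilon>0$. Thus the $F_n^\ell$ are exponentially good approximations of $F_n$. By \cite[Theorem 4.2.16]{DZ}, $F_n$ satisfies a weak LDP. Its values lie in a compact set, so this is a full LDP.

{\it The case of a facilitating value $a$.} Fix $\ell>R$. Remove from $\Z^d$ the sites having a coordinate in $\{0,\dots,R-1\}$ modulo $\ell$. What remains is a union of cubes at mutual distance greater than $R$. Let $\Lambda'$ be the union of the cubes contained in $\Lambda_n$. Let $D$ be the set of sites outside $\Lambda'$ within distance $R$ of it, and $D'$ the set of sites of $\Lambda'$ within distance $R$ of its complement. Both have at most $Cn^d/\ell$ elements.

Define $F_n^\ell$ by keeping only those summands of $F_n$ that depend on a single cube of $\Lambda'$. For $n\ge\ell^2$ we have $|F_n-F_n^\ell|\le C/\ell$.

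Write $c_x=c\circ\theta_x$. Let $\PP'$ be the law of the process with modified rates $c_x'$: a site of $\Lambda'$ computes its rate as if all spins outside its cube were equal to $a$, and the other sites keep their rates. Under $\PP'$ the evolutions in the cubes of $\Lambda'$ are independent and identically distributed. By Cram\'er's theorem, the limit
\[
\Phi_\ell(G)=\lim_{n\to\infty}n^{-d}\ln\EE'e^{n^dG(F_n^\ell)}
\]
exists for every bounded Lipschitz $G$.

With probability at least $e^{-Cn^d/\ell}$, all spins of $D$ equal $a$ initially and no clock in $D$ rings by time $t$. Given this event, the original process in $\Lambda'$ has the modified law. Hence
\begin{equation}\label{below}
\EE\, e^{n^dG(F_n^\ell)}\ge e^{-Cn^d/\ell}\,\EE'e^{n^dG(F_n^\ell)}.
\end{equation}

For the opposite bound we control the density of the path law through the number of jumps, a standard device for jump processes (cf.\ \cite{VLSY}). The two families of rates differ only on $D'$. Since $a$ is facilitating and $c$ takes finitely many values, $c_x\le C_0c'_x$ for a constant $C_0\ge1$.

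First freeze the spins outside a large box, so that both processes are finite chains. The density of the original path law on $[0,t]$ with respect to the modified one is
\[
\exp\Bigl\{\int_0^t\sum_{x\in D'}(c'_x-c_x)(\eta_s)\,ds\Bigr\}
\prod_{(x,s)}\frac{c_x(\eta_{s-})}{c'_x(\eta_{s-})}\le e^{Cn^d/\ell}\,C_0^{J}.
\]
The product runs over the $J$ flips in $D'$, and $J$ is dominated by a Poisson variable of mean at most $Cn^d/\ell$. For every $\lambda>1$, H\"older's inequality now gives
\begin{equation}\label{above}
\EE\, e^{n^dG(F_n^\ell)}\le e^{C_\lambda n^d/\ell}\bigl(\EE'e^{\lambda n^dG(F_n^\ell)}\bigr)^{1/\lambda}.
\end{equation}
The constant does not depend on the large box. By Lemma \ref{chain}, the inequality passes to infinite volume.

By \eqref{below} and \eqref{above}, the upper and lower limits in \eqref{lap} differ by at most
\[
\lambda^{-1}\Phi_\ell(\lambda G)-\Phi_\ell(G)+\frac{C+C_\lambda}{\ell}
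\le2(\lambda-1)\sup|G|+\frac{C+C_\lambda}{\ell}.
\]
Let $\ell\to\infty$ and then $\lambda\downarrow1$. The limit \eqref{lap} exists, and the LDP follows.
\end{proof}

\section{Discussion}

Estimate \eqref{one} explains the role of the dimension. Sending a signal over a distance $\ell$ in bounded time has logarithmic cost of order $\ell\ln\ell$. On the line this exceeds every multiple of the volume, so long signals do not affect large deviations. In the plane it is negligible compared with $\ell^2$. Moreover, by Lemma \ref{tree}, a signal can reach every site of a square at a bounded cost per site. Events of probability $e^{-O(n^2)}$ can thus depend on the outcome of a long computation.

The two passes through the family $V$ are essential. Since the initial measure has full support, any local certificate that a strip has been inspected could be present from the start, at bounded cost. Conditions (C1) and (C2) make such a certificate useless. A cell can go from phase $0$ to phase $2$ only if its targets do the same in the meantime. Starting many cells outside phase $0$ is expensive, because their sets $A$ must then be full.

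For $t\ge22$, the law of $\eta_t$ in part 1) of Theorem \ref{main} is not asymptotically decoupled, and it is not Gibbs for any translation-invariant absolutely summable interaction. Both properties would imply the LDP \cite{Pf,FO}. On the other hand, Theorem \ref{pos} shows that adding any $\varepsilon>0$ to the flip rate restores the LDP at all times. For quantum spin systems in the plane, volume-order effects of boundary perturbations have recently been used to disprove the weak Gibbs property of equilibrium states \cite{Pe,We}. Our example is classical and does not use those results.

We have not tried to make the range of $\chi$ small, and many sites in our system are blocked forever. Whether the LDP can fail for a kinetically constrained system whose stationary process is ergodic in time is not decided here.

\section{Appendix}

Fix $t>0$. A {\it chain of length $\ell$ from $x$} is a sequence of clock rings $(x_1,s_1),\dots,(x_\ell,s_\ell)$ with $t\ge s_1>\dots>s_\ell>0$ and $|x_i-x_{i-1}|\le R$, where $x_0=x$. Let $E_\ell(x)$ be the event that such a chain exists. The first lemma is standard.

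\begin{lemma}\label{chain}
With $\kappa=\gamma(2R+1)^d$, we have $\PP(E_\ell(x))\le(\kappa t)^\ell/\ell!$. In particular, almost surely there is no infinite chain. The event $E_\ell(x)$ depends only on the clocks within distance $R\ell$ of $x$. Outside this event, $\eta_t(x)$ is determined by the initial spins, clocks and marks within that distance.
\end{lemma}

\begin{proof}
There are $(2R+1)^{d\ell}$ possible sequences of sites. For each of them, the expected number of decreasing sequences of ring times is $(\gamma t)^\ell/\ell!$. This proves the bound. A chain of length $\ell$ stays within distance $R\ell$ of $x$.

To compute $\eta_t(x)$, find the last ring at $x$, ask for the spins within distance $R$ just before it, and repeat. Each branch of this recursion follows a chain from $x$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{cells}
Centres of distinct cells are at distance at least $2K$. The dynamics does not change the set of cells or their labels.
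\end{lemma}

\begin{proof}
Suppose that $0$ and $x$ are centres and $1\le|x|\le2K-1$. The set $\{y:|y-x|=K-1\}$ is connected by nearest-neighbour steps and carries zeros. One of its corners has norm $|x|+K-1\ge K$, and the opposite corner has norm at most $K$. So it contains a site of norm $K$. That site carries a one, a contradiction.

Now let a free site flip. It lies in the interior of a cell, which is a cell both before and after the flip. By the first assertion, in neither configuration does the site belong to a frame or to the interior of another cell. Hence no cell is created or destroyed. Sites encoding labels are never free.
\end{proof}

For a raised cell $z$, let $T(z)$ be the first time at which it is in phase $2$ after having been in phase $0$.

\begin{lemma}\label{raised}
Almost surely the following hold.

{\rm 1)} A raised cell $z$ is correct, and the clock at its flag rings at time $T(z)$. Each of its targets $z'$ is raised, with $T(z')<T(z)$.

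{\rm 2)} A raised cell carrying a tile with state $q_*$ is the root of a strip.

{\rm 3)} The targets lead from every raised arrow cell to such a root in finitely many steps.
\end{lemma}

\begin{proof}
A cell without a phase has no free sites. For the other cells the only phase changes are $0\leftrightarrow1$ and $1\leftrightarrow2$. Thus $T(z)$ is the time of a change $1\to2$ that was preceded by a change $0\to1$. By (C1), all targets were in phase $0$ at the earlier change. By (C2), the cell is correct and all its targets are in phase $2$ just before $T(z)$. This proves 1).

The flags along a path of targets starting at a raised cell therefore give a chain. By Lemma \ref{chain}, every such path is finite. The target of a correct arrow cell carries an arrow or a tile with state $q_*$, so 3) will follow from 2).

To prove 2), start at the given cell and follow the targets to the right until a tile with $e=1$ is reached. All these cells are correct. Their letters therefore form a word accepted from $q_*$, that is, the record of an initial word $W_0$ of some length $w$.

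Suppose that we have found a row of $w$ raised cells carrying the record of a non-final word $W_y$. Their upper targets are $w$ consecutive raised cells, shifted horizontally by $\sigma(W_y)$. The first has state $q_0$, only the last has $e=1$, and the first components of their letters spell $W_{y+1}$. These cells are correct too, so their letters form a word accepted from $q_0$. It must be the record of $W_{y+1}$.

A word that has a record is final or has a successor. Hence the sequence $W_0,W_1,\dots$ reaches a final word. It follows that $w=3\cdot2^k$ with $k\ge4$, and the rows form a strip of level $k$.
\end{proof}

\begin{lemma}\label{sparse}
Almost surely, every translate of $[0,1)\times[0,r_k^{5/2})$ contains the positions of at most $3r_k^2$ raised arrow cells of level $k$.
\end{lemma}

\begin{proof}
Write $r=r_k$, $X=X_k$ and $h=r^3/2$.

{\it Step 1. A raised arrow cell of level $k$ with root $z$ has position $z+(x,y)$, with integers $0\le x<r^2$ and $0<y<2r^2$.}

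Traverse its path of targets backwards, starting from $z$. Each step increases $y$ by $1$ and $x$ by $0$ or $1$. The position $z+v$ belongs to the strip, so the first step is $u$, after which $x-X(y)=-1$. Each further step increases $x-X(y)$ by at most $2$. The values $0$ and $1$ correspond to cells of the strip, which do not carry arrows. So $0\le x<X(y)$ along the path as long as $y<r^3$. Since $X(2r^2)=0$, the path does not reach height $2r^2$. Below that height $X\le r^2$.

{\it Step 2. Two strips of level $k$ with a common cell have the same root.}

In a row of a strip, the leftmost tile is the only one with state in $\{q_0,q_*\}$, and the rightmost is the only one with $e=1$. The two rows through a common cell therefore coincide. The counter $\alpha$ in this row gives its index $y$. The root is then the left end of the row minus $(X(y),y)$.

{\it Step 3. Roots of two strips of level $k$ cannot differ by a vector $(a_1,a_2)\in\R^2$ with $|a_1|<r^2$ and $r^2\le a_2\le h-r^2$.}

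Suppose they do, and put $j=\lfloor a_2\rfloor$. For $h\le y\le h+j$, compare row $y$ of the lower strip with row $y-j$ of the upper one. Their heights differ by less than $1$. By \eqref{X}, the horizontal coordinates of their left ends differ by
\[
X(y)-X(y-j)-a_1=2(y-h)-j-a_1 .
\]
This quantity is negative at $y=h$, positive at $y=h+j$, and grows in steps of $2$. For some $y$ its absolute value is at most $1$. The two rows then contain cells at distance less than $1$, which coincide by Lemma \ref{cells}. This contradicts Step 2.

Now take two raised arrow cells of level $k$ in the given rectangle, and suppose that their heights differ by at least $3r^2$. By Step 1, their roots differ by $(a_1,a_2)$ with
\[
|a_1|<r^2,\qquad r^2\le a_2\le r^{5/2}+2r^2\le h-r^2.
\]
Step 3 rules this out. So any two of the heights differ by less than $3r^2$. They also differ by at least $1$, by Lemma \ref{cells}, since the horizontal distances are less than $1$. There are thus at most $3r^2$ such cells.
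\end{proof}

\begin{lemma}\label{tree}
Let $L$ be a power of two. There is a tree on $\{0,\dots,L-1\}^2$, rooted at $(0,0)$, in which the parent of every other vertex $(i,j)$ is $(i-1,j)$ or $(i,j-1)$, and which has the following property. A uniformly random ordering of the vertices places every non-root vertex before its parent with probability at least $2^{-8L^2}$.
\end{lemma}

\begin{proof}
Let $h_x$ be the number of descendants of $x$, including $x$. The probability in question equals $\prod_xh_x^{-1}$. This is the hook formula for trees: the root must come last, and the orders induced on the subtrees of its children are independent and uniform.

Put $H(L)=\sum_x\log_2h_x$, so that $H(1)=0$. For $L\ge2$, place a copy of the tree for $L/2$ in each of the four quadrants. Attach each of the roots $(L/2,0)$, $(0,L/2)$ and $(L/2,L/2)$ to a left or lower neighbour in the square.

A vertex $(i,j)$ has exactly $i+j$ proper ancestors. The number $h_x$ changes only at proper ancestors of the three attached roots, hence at no more than $2L$ vertices. Since $h_x\le L^2$,
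\[
H(L)\le4H(L/2)+4L\log_2L .
\]
It follows that $H(L)/L^2\le\sum_{s\ge1}4s2^{-s}=8$.
\end{proof}

\end{document}
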